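\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Counting bitangents of tropical plane quartics by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no case analysis, of the theorem of Baker, Len, Morrison, Pflueger and Ren that a smooth tropical plane quartic has exactly 7 classes of bitangent lines. The classes are indexed by the nonempty sets of bounded regions of the curve, and we write down a line in each of them. We also reprove their theorem that such a curve is not hyperelliptic.
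\end{abstract}

\maketitle

\section{Introduction}

A smooth complex plane quartic has $28$ bitangent lines, as Pl\"ucker found, and it is never hyperelliptic. Baker, Len, Morrison, Pflueger and Ren \cite{BLMPR} established tropical counterparts of both facts. The purpose of this paper is to give direct proofs of their two theorems.

\begin{theorem*}[\ref{thm:seven}]
The bitangent lines of any smooth tropical plane quartic fall into exactly $7$ equivalence classes.
\end{theorem*}

\begin{theorem*}[\ref{thm:hyp}]
No smooth tropical plane quartic is hyperelliptic.
\end{theorem*}

The terms are explained in Definitions \ref{def:bitangent}, \ref{def:equivalent} and \ref{def:hyp}. We make no genericity assumption.

\medskip

The original proof of the first theorem starts from the abstract metric graph. It uses the tropical Riemann--Roch theorem, rank-determining sets, Zharkov's description of theta characteristics \cite{Zh}, a classification of the possible skeletons, the second theorem, and a table of $28$ theta characteristics, each of which must be matched with a line. We start from the line and use none of these. The quartic has three bounded regions, the line cuts the plane into three sectors, and regions and sectors are naturally paired. A parity count shows that, for a bitangent, each of these regions lies either inside its sector or outside it. The set of regions lying inside turns out to be a complete invariant of the equivalence class, and it can be any set except the empty one. This gives $7=2^3-1$.

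\medskip

The count in \cite{BLMPR} has since been extended to non-smooth quartics \cite{LL}, and each class is known to lift to four algebraic bitangents \cite{JL,LM}. Harris and Len \cite{HL} obtain the analogous count for space sextics on a quadric by tropicalizing algebraic tritangent planes. Cueto and Markwig \cite{CM} classified the bitangent classes of generic quartics into $41$ shapes, and saw from this list that they are tropically convex; see also \cite{MPS}. Convexity follows for all smooth quartics from our criterion (Remark \ref{rem:components}).

\medskip

Several ideas below come from earlier work. The link between theta characteristics and cycles modulo $2$, and the use of distance functions to realize it, are due to Zharkov \cite{Zh}. Lemma \ref{lem:adjunction} is the tropical adjunction formula made explicit. The lines in Proposition \ref{prop:types} were found by tropicalizing the formula of St\"ohr and Voloch \cite{SV} for the Cartier operator in characteristic $2$, where a general quartic also has $7$ bitangents. The agreement of these two counts is discussed by Pacini and Testa \cite{PT}. Our proofs involve no algebraic curves. For the second theorem, which Morrison \cite{Mo} has extended to other Newton polygons, we keep the idea from \cite{BLMPR} of comparing two arcs of one cycle, but avoid the classification of skeletons.

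\section{Preliminaries}

We fix notation and recall the standard facts that we need; see \cite{MS,AR,GK}. The letters $i,j,k$ denote elements of $\{1,2,3\}$.

\subsection{Quartics and lines}

Let $\Delta=\{m\in\ZZ_{\geq0}^3: m_1+m_2+m_3=4\}$. By forgetting $m_3$, we identify $\Delta$ with the set of lattice points of the triangle with vertices $(0,0),(4,0),(0,4)$. A \emph{smooth tropical plane quartic} $C\subset\RR^2$ is the corner locus of a function
\[
F=\max_{m\in\Delta}M_m,\qquad M_m(x,y)=a_m+m_1x+m_2y,
\]
whose dual subdivision is a unimodular triangulation. The components of $\RR^2\setminus C$ are the nonempty open convex \emph{regions} $R_m$, $m\in\Delta$, on which $M_m$ exceeds all other terms. An edge $[m,m']$ of the triangulation is dual to the edge of $C$ between $R_m$ and $R_{m'}$.

Put $r_1=(-1,0)$, $r_2=(0,-1)$ and $r_3=(1,1)$. Then
\begin{equation}\label{eq:slope}
M_m-M_{m'}\ \text{ has slope }\ m'_k-m_k\ \text{ in the direction } r_k.
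\end{equation}
Hence far out on any ray with direction $r_k$ we have $F=M_m$ for some $m$ with $m_k=0$, and every region $R_m$ with $m_k=0$ contains such a ray.

The interior lattice points are $u_1=(2,1,1)$, $u_2=(1,2,1)$ and $u_3=(1,1,2)$. We write $M_i$ and $R_i$ for $M_{u_i}$ and $R_{u_i}$. The $R_i$ are the bounded regions, so their boundaries $\gamma_i$ form a basis of $H_1(C,\ZZ/2\ZZ)$. For $S\subseteq\{1,2,3\}$, let $\gamma_S=\sum_{i\in S}\gamma_i$, viewed as a subgraph of $C$.

\medskip

It is convenient to describe lines by means of the same three terms. Every \emph{tropical line} is the corner locus $L=L_c$ of
\[
\ell=\max_i\,(M_i-c_i)
\]
for some $c\in\RR^3$, since $\ell-x-y$ is an arbitrary tropical linear polynomial. The line consists of three rays $\rho_k$ with directions $r_k$ and a common vertex. The open \emph{sector} $U_i$, on which $M_i-c_i$ exceeds the other two terms, is bounded by the rays $\rho_k$ with $k\neq i$.

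The \emph{stable intersection} $L\cdot C$ is an effective divisor of degree $4$ supported on $L\cap C$. Its multiplicity at $p$ is the sum of the outgoing slopes of $\ell$ along $C$, and also the sum of the outgoing slopes of $F$ along $L$. At a point of $L\cap C$ it equals the mixed area of the two dual cells, so it is positive unless $L$ and $C$ are the same straight segment near that point. In particular, it is positive at each vertex of $C$ lying on $L$, and somewhere on each component of $L\cap C$.

\subsection{Divisors}

We regard $C$ as a metric graph, using lattice lengths and adding a one-valent point at infinity to each unbounded edge. A \emph{rational function} $f$ is continuous and piecewise linear, with finitely many pieces and integer slopes; it may be infinite at the added points. Its divisor $\dv(f)$ records the sum of the outgoing slopes at each point. This divisor has degree $0$ and determines $f$ up to a constant. Two divisors are \emph{linearly equivalent}, written $D\sim D'$, if they differ by some $\dv(f)$. The \emph{canonical divisor} is $K=\sum_p(\val(p)-2)\,p$, and a \emph{theta characteristic} is the class of a divisor $D$ with $2D\sim K$. The \emph{skeleton} of $C$ is what remains after repeatedly contracting leaf edges. This contraction does not affect divisor classes or their ranks.

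\begin{lemma}\label{lem:adjunction}
For a tropical line $L$, let $\varphi$ be the restriction of $F-\ell$ to $C$. Then $L\cdot C=K-\dv(\varphi)$.
\end{lemma}

\begin{proof}
The function $F$ is linear on each edge of $C$. At a vertex adjacent to $R_m$, the outgoing slopes of $F-M_m$ are $0,0,1$ by unimodularity, and those of $M_m$ add up to $0$ by balancing. So at all finite points $\dv(F|_C)$ agrees with $K$, while $\dv(\ell|_C)$ agrees with $L\cdot C$. On an unbounded edge with direction $r_k$, the slope of $F-M_i$ is $1$ for $i\ne k$ and $2$ for $i=k$, by \eqref{eq:slope}. Thus $\varphi=\min_i(F-M_i+c_i)$ eventually has slope $1$, and both $\dv(\varphi)$ and $K$ have coefficient $-1$ at the point at infinity.
\end{proof}

\section{The 7 classes of bitangent lines}

We use the definitions of \cite{BLMPR}. The theta characteristic of a bitangent is obtained by moving $L\cdot C$ inside $L\cap C$, which we make precise as in \cite{LM}.

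\begin{definition}\label{def:bitangent}
A tropical line $L$ is a \emph{bitangent} of $C$ if the multiplicities of $L\cdot C$ on the connected components of $L\cap C$ are $(2,2)$ or $(4)$.
\end{definition}

\begin{definition}\label{def:equivalent}
A divisor $P+Q$ is a \emph{tangency divisor} of $L$ if $L\cdot C-\dv(g)=2P+2Q$ for some rational function $g$ that has slope zero outside $L$. Its class is then a theta characteristic, by Lemma \ref{lem:adjunction}. Two bitangents are \emph{equivalent} if their tangency divisors are linearly equivalent.
\end{definition}

Proposition \ref{prop:equivalent} will confirm that every bitangent has a tangency divisor, unique up to linear equivalence. We begin with a criterion for bitangency.

\begin{lemma}\label{lem:criterion}
A tropical line $L$ is a bitangent if and only if the following hold for each $i$:
\begin{enumerate}
\item[(a)] $U_i$ is disjoint from $R_{2u_j-u_i}$ for both $j\neq i$;
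\item[(b)] $U_i$ either contains $R_i$ or is disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplicities of the components of $L\cap C$ are positive with sum $4$, so $L$ is a bitangent exactly when they are all even. Let $p\in\rho_k\cap R_m$ be a point other than the vertex of $L$. The total multiplicity on $\rho_k$ beyond $p$ is the increase in the slope of $F$ from $p$ to infinity, which is $m_k$ by \eqref{eq:slope}. If all components have even multiplicity, then $m_k$ is therefore even. Conversely, suppose that $m_k$ is even for all such $k$ and $p$. The multiplicity of a component avoiding the vertex of $L$ is one of these numbers or a difference of two of them, so it is even. The remaining component, if there is one, has even multiplicity because the total is $4$. We conclude that
\[
L\text{ is a bitangent}\iff \rho_k\cap R_m=\emptyset\ \text{ whenever $m_k$ is odd.}
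\]

If $m\in\Delta$ has an odd coordinate, then it has exactly two, say $m_j$ and $m_k$. This means that $m\equiv u_i\pmod 2$ for the third index $i$, that is, $m$ is one of $u_i$, $2u_j-u_i$ and $2u_k-u_i$. Since $\rho_j\cup\rho_k$ is the boundary of $U_i$, the condition above says that each of the three corresponding regions lies inside $U_i$ or is disjoint from it. The last two points have $m_i=0$, so their regions contain rays with direction $r_i$ and cannot lie inside $U_i$.
\end{proof}

We define the \emph{type} of a bitangent to be the set $S=\{i: R_i\subseteq U_i\}$.

\begin{proposition}\label{prop:types}
The types of bitangents are exactly the nonempty subsets of $\{1,2,3\}$.
\end{proposition}

\begin{proof}
For any line $L_c$, the definitions of $R_i$ and $U_i$ give
\begin{equation}\label{eq:min}
R_i\subseteq U_i\quad\text{whenever } c_i=\min(c_1,c_2,c_3).
\end{equation}
So the type is never empty. For the converse, put
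\[
\delta_{ij}=2a_{u_j}-a_{u_i}-a_{2u_j-u_i}\qquad(i\neq j),
\]
so that $M_{2u_j-u_i}-M_j=M_j-M_i-\delta_{ij}$. The function $h=M_j-M_i$ then satisfies
\begin{equation}\label{eq:four}
\begin{aligned}
0<h&<\delta_{ij}&&\text{on }R_j,&\qquad h&>\delta_{ij}&&\text{on }R_{2u_j-u_i},\\
h&<c_j-c_i&&\text{on }U_i,& h&>c_j-c_i&&\text{on }U_j.
\end{aligned}
\end{equation}
In particular $\delta_{ij}>0$. Give the arc $i\to j$ of the complete directed graph on $\{1,2,3\}$ the length $\delta_{ij}$. Given $S\neq\emptyset$, let $c_j$ be the length of a shortest directed path from $S$ to $j$, and consider the line $L_c$.

For all $i\neq j$ we have $c_j-c_i\leq\delta_{ij}$, so $U_i$ is disjoint from $R_{2u_j-u_i}$ by \eqref{eq:four}. If $j\in S$, then $c_j=0$, so $R_j\subseteq U_j$ by \eqref{eq:min}. If $j\notin S$, then $c_j-c_i=\delta_{ij}$ for the last arc $i\to j$ of a shortest path, so $U_j$ is disjoint from $R_j$ by \eqref{eq:four}. By Lemma \ref{lem:criterion}, $L_c$ is a bitangent of type $S$.
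\end{proof}

\begin{example}
The coefficients $a_m=-\frac12(m_1^2+m_2^2+m_3^2)$ define a honeycomb quartic with all $\delta_{ij}=2$. Here $c_j=0$ for $j\in S$ and $c_j=2$ otherwise, and $L_c$ has vertex $(c_1-c_3,c_2-c_3)$. We obtain the seven bitangents with vertices $(0,0)$, $\pm(2,0)$, $\pm(0,2)$ and $\pm(2,2)$.
\end{example}

It remains to compare types with theta characteristics.

\begin{proposition}\label{prop:equivalent}
Every bitangent has a tangency divisor. If $D$ and $D'$ are tangency divisors of bitangents of types $S$ and $S'$, then $D\sim D'$ if and only if $S=S'$.
\end{proposition}

\begin{proof}
Let $L$ be a bitangent of type $S$, and let $\varphi$ be as in Lemma \ref{lem:adjunction}. We first claim that, \emph{outside $L$, the slope of $\varphi$ is even on $\gamma_S$ and odd elsewhere.} Let $p\in U_i$ be an interior point of the edge of $C$ dual to $[m,m']$. Near $p$ we have $\varphi=M_m-M_i+c_i$, with slope $\pm\det(m-u_i,m-m')$ in planar coordinates. Since $m-m'$ is primitive, this slope is even exactly when $u_i$ is congruent to $m$ or $m'$ modulo $2$. The open set $U_i$ meets both $R_m$ and $R_{m'}$, so by Lemma \ref{lem:criterion} this happens exactly when $u_i\in\{m,m'\}$ and $i\in S$. For $j\in S\setminus\{i\}$, the cycle $\gamma_j$ lies in the closure of $U_j$ and so misses $p$. The claim follows.

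\smallskip

Next we correct the parity along $L$. Let $Y\subseteq L\cap C$ be the union of the closed intervals on which $\varphi$ has odd slope in $\gamma_S$, or even slope outside $\gamma_S$. Let $g_0$ be the distance in $C$ to $C\setminus Y$. It has slope $\pm1$ on $Y$ and vanishes elsewhere, so $\varphi+g_0$ has even slope precisely on $\gamma_S$. Consider the degree $4$ divisor
\[
E=L\cdot C-\dv(g_0)=K-\dv(\varphi+g_0).
\]
Modulo $2$, its coefficient at a point is the number of directions there in which $\varphi+g_0$ has even slope. This number is even because $\gamma_S$ is a cycle. Moreover, $g_0$ has a nonpositive outgoing slope at every point, so the coefficients of $\dv(g_0)$ are at most $1$, except at vertices of $C$ on $L$. At those vertices they are at most $2$, and $L\cdot C$ is positive. Thus the coefficients of $E$ are even and at least $-1$, so $E=2P+2Q$ for some points $P,Q$.

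\smallskip

Finally, let $D$ be any tangency divisor of $L$, with $2D=L\cdot C-\dv(g)$ as in Definition \ref{def:equivalent}. Since $\dv(g-g_0)$ is divisible by $2$, the intervals on which $g-g_0$ has odd slope form a cycle modulo $2$. This cycle lies in the forest $L\cap C$, so it is empty. Hence $2D=K-\dv(\psi)$, where $\psi=\varphi+g$ has even slope precisely on $\gamma_S$. Likewise $2D'=K-\dv(\psi')$, where $\psi'$ has even slope precisely on $\gamma_{S'}$. As $2(D-D')=\dv(\psi'-\psi)$, we obtain
\[
D\sim D'\iff \tfrac12(\psi'-\psi)\text{ has integer slopes}\iff\gamma_S=\gamma_{S'}\iff S=S'.\qedhere
\]
\end{proof}

Propositions \ref{prop:types} and \ref{prop:equivalent} together prove the main result.

\begin{theorem}\label{thm:seven}
The bitangent lines of any smooth tropical plane quartic fall into exactly $7$ equivalence classes, one for each nonempty subset of $\{1,2,3\}$.
\end{theorem}

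\begin{remark}\label{rem:components}
Bitangent classes are often defined instead as the connected components of the set of bitangents. This gives the same seven classes. Indeed, the open set $R_j$ lies in $U_j$ exactly when it misses the other two sectors. So, by Lemma \ref{lem:criterion}, the set of $c$ for which $L_c$ is a bitangent of type $S$ is defined by conditions of the form $U_i(c)\cap R_m=\emptyset$. Each such condition is closed and is preserved by adding a constant to all coordinates of $c$. It is also preserved by coordinatewise minima, since $U_i(\min(c,c'))\subseteq U_i(c)\cup U_i(c')$. Thus each class is closed and tropically convex, and the path $t\mapsto L_{\min(c+t,\,c')}$ joins any two of its members $L_c$ and $L_{c'}$.
\end{remark}

\section{Smooth tropical quartics are never hyperelliptic}

This section is independent of the previous one.

\begin{definition}\label{def:hyp}
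A metric graph is \emph{hyperelliptic} if some divisor of degree $2$ on it has rank $1$.
\end{definition}

We use a theorem of Chan \cite[Theorem 1.3]{Ch}: a hyperelliptic metric graph with finite edge lengths and no one-valent points has an isometric involution whose quotient is a tree.

\begin{theorem}\label{thm:hyp}
No smooth tropical plane quartic is hyperelliptic.
\end{theorem}

\begin{proof}
Suppose that the skeleton $\Sigma$ of $C$ has such an involution $\iota$. The invariant part of $H_1(\Sigma,\RR)$ is $H_1(\Sigma/\iota,\RR)=0$, so $\iota$ acts on homology by $-1$. It therefore restricts to a reflection of each circle $\gamma_i$.

\smallskip

We first choose one of these circles. Translate $C$ and add a constant to $F$ so that all $a_{u_i}=0$. The boundary points of $\Delta$ are the six points $2u_j-u_i$, the three corners $3u_i-u_j-u_k$, and the three points $w_k=u_i+u_j-u_k$, where $i,j,k$ are distinct. If $m$ is a convex combination of other points of $\Delta$, then $a_m$ exceeds the same combination of their coefficients, as one sees by evaluating at a point of $R_m$. Applied to the interior points, this shows that the first nine coefficients are negative and that $a_{w_i}+a_{w_j}<0$. After permuting the three coordinates, we may thus assume that $a_m\leq0$ for all $m\neq w_3$. In planar coordinates, $u_1=(2,1)$, $u_2=(1,2)$, $u_3=(1,1)$ and $w_3=(2,2)$.

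\smallskip

Let $A_1$ and $A_2$ be the faces of the polygon $\overline{R_3}$ on which $x$ and $y$, respectively, are maximal. We claim that $A_j$ is the set of points of $\gamma_3$ nearest to $\gamma_j$ in $\Sigma$. If $[u_3,u_1]$ is an edge of the triangulation, then $A_1$ is the dual edge $\gamma_3\cap\gamma_1$. Otherwise $A_1$ is a vertex, dual to a triangle $u_3mm'$ whose side $[m,m']$ crosses $[u_3,u_1]$. Evaluating on the edge of $C$ dual to $[m,m']$ shows that a convex combination of $a_m$ and $a_{m'}$ is positive. So one end of this side is $(2,2)$, and the other must be $(1,0)$. This side cuts the Newton triangle in two and separates $u_3$ from $u_1$. Its dual edge is therefore a bridge at $A_1$ separating $\gamma_3$ from $\gamma_1$. This proves the claim for $A_1$. The argument for $A_2$ is symmetric, with $(0,1)$ in place of $(1,0)$. The dual cells just found also show that $A_1\neq A_2$.

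\smallskip

By the claim, $\iota$ preserves $A_1$ and $A_2$. Their midpoints are thus the two fixed points of the reflection of $\gamma_3$, and the two arcs between $A_1$ and $A_2$ (one of which may be a point) have the same length.

The sides of $\overline{R_3}$ have primitive outer normals of the form $m-u_3$ with $m\in\Delta$. On one arc both coordinates of the normal are positive, so the normal can only be $(1,1)$. Let $n\geq0$ be the length of this arc. The other arc consists of the sides whose normal has a negative coordinate, necessarily $-1$. The sides with normal $(*,-1)$ form the lower boundary of $\overline{R_3}$, and the lattice length of each is its horizontal extent. Their lengths therefore add up to the width $W$ of $\overline{R_3}$. Similarly, the lengths of the sides with normal $(-1,*)$ add up to the height $H$. If $s\geq0$ is the length of the side with normal $(-1,-1)$, we get $n=W+H-s$. But $n,s\leq\min(W,H)$, so $n=s=W=H$. Two different sides of $\overline{R_3}$ are then the same diagonal of its bounding box, a contradiction.
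\end{proof}

\end{document}
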